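\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Bdel}{B^{\mathrm{del}}}
\newcommand{\Bins}{B^{\mathrm{ins}}}
\newcommand{\Cins}{C_{\mathrm{ins}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Coin-Tossing Proof of the Insertion List-Decoding Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The insertion list-decoding capacity is the best rate at which a code can withstand adversarial insertions when the decoder may return a short list of candidates. Con, Doron, and Ribeiro recently proved that for binary codes and a fraction $\delta\in[0,1]$ of insertions it equals
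\[
(1+\delta)\left(1-h\left(\frac{\delta}{1+\delta}\right)\right),
\]
where $h$ is the binary entropy function.

We give a self-contained proof of about one page. Its main step is to delete bits from the received word by tossing coins, and to note that the probabilities of the possible results add up to at most $1$. No moment-generating functions or recurrences are needed. The proof gives list size $\lceil(1+\delta)/\eps\rceil$ at rate $\eps$ below capacity for every block length, and it works over every finite alphabet.
\end{abstract}

\section{Introduction}\label{sec:intro}

When an adversary inserts bits into a codeword, the receiver learns only that the codeword is a subsequence of the received word. In list-decoding we ask that few codewords be consistent with this information. Formally, a code $\cC\subseteq\bits^n$ is \emph{$(\delta,L)$-list-decodable from insertions} if no string of length $n+\lfloor\delta n\rfloor$ has more than $L$ codewords among its subsequences. The \emph{capacity} $\Cins(\delta)$ is the supremum of the rates attained by such codes for all large $n$, with $L$ polynomial in $n$.

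The corresponding problem for bit flips is solved by uniformly random codes, because all Hamming balls of a given radius have the same size. For insertions, some received words have exponentially more subsequences than others, and uniformly random codes fall short of capacity.

\paragraph{Prior work on the capacity of list-decoding from insertions.}
Let $h(p)=-p\log p-(1-p)\log(1-p)$, and put
\begin{equation}\label{eq:Rstar}
R^\star(\delta)=(1+\delta)\left(1-h\left(\frac{\delta}{1+\delta}\right)\right)
=\log\frac{2}{1+\delta}+\delta\log\frac{2\delta}{1+\delta}.
\end{equation}
Haeupler, Shahrasbi, and Sudan~\cite[Theorem 1.2]{HSS18} showed by averaging that $\Cins(\delta)\le R^\star(\delta)$. Guruswami, Haeupler, and Shahrasbi~\cite{GHS21} showed that $\Cins(\delta)>0$ whenever $\delta<1$. Con, Doron, and Ribeiro~\cite{CDR26} then proved that the averaging bound is tight.

Theirs is the only earlier proof we know. It draws codewords independently from a symmetric two-state Markov chain. To bound the probability that a codeword is a subsequence of a fixed string $y$, it introduces two conditional moment-generating functions for the number of greedily matched bits and derives four recurrences for them. It then tunes the exponential parameter so that the recurrences combine into one, and applies Markov's inequality. A union bound controls the list size, and a separate collision estimate shows that few codewords are repeated.

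\subsection{Our contributions}\label{sec:contributions}

\subsubsection{A short proof of the capacity theorem}

We reprove~\cite[Theorem 1.1]{CDR26} in full, with an explicit value for its list size $O(1/\eps)$.

\begin{restatable}[{Con--Doron--Ribeiro; proved in Section~\ref{sec:Cins}}]{theorem}{cins}\label{thm:main}
Let $\delta\in[0,1]$. Then $\Cins(\delta)=R^\star(\delta)$. Moreover, the following hold for every $\eps>0$.
\begin{enumerate}
\item[(a)] For every $n\ge1$, some code $\cC\subseteq\bits^n$ of rate at least $R^\star(\delta)-\eps$ is $(\delta,\lceil(1+\delta)/\eps\rceil)$-list-decodable from insertions.
\item[(b)] For all large enough $n$, no code $\cC\subseteq\bits^n$ of rate at least $R^\star(\delta)+\eps$ is $(\delta,2^{\eps n/2})$-list-decodable from insertions.
\end{enumerate}
\end{restatable}

The new idea is to reverse the experiment of~\cite{CDR26}. Rather than fit a random codeword into $y$, we extract a random subsequence from $y$. We keep each bit that repeats the last kept bit, and toss a coin for each of the other bits. A subsequence with $s$ changes of symbol, obtained by $t$ deletions, turns out to be described by $s$ heads and at most $t$ tails. So if heads has probability $\lambda$, and we give this subsequence the weight $\lambda^s(1-\lambda)^t$, then every deletion ball has weight at most $1$. This is Lemma~\ref{lem:key}, and it replaces the whole moment-generating function analysis.

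By the binomial theorem, a suitable $\lambda$ makes the total weight of all strings at least $2^{R^\star(\delta)n}$. We then put each string into the code independently, with probability proportional to its weight. No string is chosen twice, so the collision estimate is not needed either. The endpoints $\delta\in\{0,1\}$ and small block lengths require no separate treatment.

\subsubsection{Larger alphabets}

Our experiment only tests whether two symbols are equal, so it does not depend on the alphabet being binary, as it is in~\cite{CDR26}. It therefore shows that the $q$-ary upper bound of~\cite[Theorem 1.2]{HSS18} is tight as well. Let $h_q(p)=p\log_q(q-1)-p\log_q p-(1-p)\log_q(1-p)$.

\begin{restatable}[{Capacity over any alphabet; proved in Section~\ref{sec:qary}}]{theorem}{qary}\label{thm:qary}
Let $q\ge2$ and $\delta\in[0,q-1]$. The capacity of list-decoding $q$-ary codes from a $\delta$-fraction of insertions is
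\[
R_q^\star(\delta)=(1+\delta)\left(1-h_q\left(\frac{\delta}{1+\delta}\right)\right),
\]
and parts (a) and (b) of Theorem~\ref{thm:main} hold for $q$-ary codes with $R^\star_q$ in place of $R^\star$.
\end{restatable}

\subsection{Additional related work}\label{sec:related}

Several ingredients of our proof are borrowed. The choice of weights comes from~\cite{CDR26}: once normalized, they form the Markov distribution used there, apart from the law of the first bit. Lemma~\ref{lem:key} is likewise a form of their Lemma 3.2 (see Remark~\ref{rem:markov}), and our contribution is its proof. The averaging argument for part (b) is that of~\cite{HSS18}.

Greedy matching is a standard tool for subsequences~\cite{CS75,DG06}. Bounding a sum by viewing its terms as probabilities of disjoint events is the familiar probabilistic proof of Kraft's inequality. The link between fractional packings and list codes goes back to Elias~\cite{Eli88}, and we pass from one to the other by the usual alteration method~\cite[Chapter 3]{AS16}. Kulkarni and Kiyavash~\cite{KK13} used run-dependent weights in the dual direction, to bound the size of deletion-correcting codes from above.

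As reported in~\cite[Section 1.2]{CDR26}, Kiah, Wei, and Zeng have applied the Markov-chain lemma of that paper to get better rates at fixed list size.

\subsection{AI usage declaration}

The proofs and the text of this note were produced by Claude, an AI system.

\section{Preliminaries}

\subsection{Basic notation}

Logarithms are in base $2$ unless another base is shown, and we set $0^0=1$ and $0\log0=0$. The \emph{rate} of a $q$-ary code $\cC$ of length $n$ is $\frac1n\log_q|\cC|$. For a bit $b$, we write $\bar b$ for its complement and $b^a$ for the string of $a$ copies of $b$. We write $x\preceq y$ when $x$ is a subsequence of $y$.

A \emph{switch} of $x\in\bits^n$ is an index $i\in\{1,\dots,n\}$ with $x_i\ne x_{i-1}$, where by convention $x_0=0$. Let $s(x)$ be the number of switches of $x$. Each subset of $\{1,\dots,n\}$ is the set of switches of exactly one string, so
\begin{equation}\label{eq:binomial}
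\sum_{x\in\bits^n}\lambda^{s(x)}=(1+\lambda)^n.
\end{equation}

\subsection{Deletion and insertion balls}

For $x\in\bits^n$ and $y\in\bits^{n+t}$, the \emph{deletion ball} $\Bdel_t(y)$ is the set of length-$n$ subsequences of $y$, and the \emph{insertion ball} $\Bins_t(x)$ is the set of length-$(n+t)$ supersequences of $x$.

If $x\preceq y$, we can match $x$ into $y$ greedily from the right: match $x_n$ to its last occurrence in $y$, then $x_{n-1}$ to its last occurrence before that, and so on. Every bit skipped while looking for $x_i$ equals $\bar x_i$. Hence
\begin{equation}\label{eq:greedy}
y=u\;x_1\bar x_1^{\,a_1}\;x_2\bar x_2^{\,a_2}\cdots x_n\bar x_n^{\,a_n}
\end{equation}
for a string $u$ and integers $a_i\ge0$ with $|u|+a_1+\dots+a_n=t$.

\section{Capacity of list-decoding from insertions}\label{sec:Cins}

We recall the statement to be proved.

\cins*

The value of $\Cins(\delta)$ follows from (a) and (b) by letting $\eps\to0$. In the proofs of both parts, $t=\lfloor\delta n\rfloor$. We begin with the upper bound.

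\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $x\in\bits^n$. There are $\binom{n+t}{t}$ tuples $(a_0,\dots,a_n)$ of nonnegative integers with sum $t$. Each gives a string $y\in\Bins_t(x)$ through~\eqref{eq:greedy}, with $u=1^{a_0}$. These strings are distinct, since reading $y$ from the right recovers $a_n,a_{n-1},\dots,a_0$ in turn. Thus $|\Bins_t(x)|\ge\binom{n+t}{t}$.

By averaging and Stirling's formula, some $y\in\bits^{n+t}$ therefore satisfies
\[
|\cC\cap\Bdel_t(y)|\ \ge\ |\cC|\binom{n+t}{t}2^{-(n+t)}\ =\ |\cC|\cdot2^{-(R^\star(\delta)+o(1))n}.
\]
If $\cC$ has rate at least $R^\star(\delta)+\eps$, this exceeds $2^{\eps n/2}$ for all large $n$.
\end{proof}

The lower bound rests on one inequality.

\begin{lemma}\label{lem:key}
For all integers $n\ge1$ and $t\ge0$, every $y\in\bits^{n+t}$, and every $\lambda\in[0,1]$,
\[
\sum_{x\in\Bdel_t(y)}\lambda^{s(x)}(1-\lambda)^t\le1.
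\]
\end{lemma}

\begin{proof}
Take a coin that shows heads with probability $\lambda$. Start with the one-bit string $Z=0$, and read $y$ from left to right.
\begin{itemize}
\item If the current bit equals the last bit of $Z$, append it to $Z$.
\item Otherwise, toss the coin. Append the bit on heads, and discard it on tails.
\end{itemize}
The events ``the final string $Z$ ends in $x$'', for $x\in\bits^n$, are disjoint. So it suffices to show that for $x\in\Bdel_t(y)$ this event has probability at least $\lambda^{s(x)}(1-\lambda)^t$.

Write $y$ as in~\eqref{eq:greedy}, and consider the following execution. While $u$ is read, every toss is tails, so the last bit of $Z$ remains $0=x_0$. Then, for $i=1,\dots,n$, the bit $x_i$ is appended, which takes one head if $x_i\ne x_{i-1}$ and no toss otherwise, and the $a_i$ copies of $\bar x_i$ are discarded, which takes $a_i$ tails. This execution leaves $Z$ ending in $x$. It is given by one specific sequence of tosses, with $s(x)$ heads and at most $|u|+a_1+\dots+a_n=t$ tails, so its probability is at least $\lambda^{s(x)}(1-\lambda)^t$.
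\end{proof}

For example, let $x=110$ and $y=01\underline{1}0\underline{1}\,\underline{0}1$, where the greedy matching is underlined. The tosses are THTHT, and the final string is $Z=00110$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\lambda=\frac{1-\delta}{1+\delta}$, $L=\lceil(1+\delta)/\eps\rceil$, and $K=2^{(R^\star(\delta)-\eps)n}$. Form a random set $A$ by including each $x\in\bits^n$ independently with probability
\[
p(x)=2^{-\eps n}\lambda^{s(x)}(1-\lambda)^{\delta n}\in[0,1].
\]
Since $1+\lambda=\frac{2}{1+\delta}$ and $1-\lambda=\frac{2\delta}{1+\delta}$, equations~\eqref{eq:binomial} and~\eqref{eq:Rstar} give
\[
\E|A|=2^{-\eps n}(1+\lambda)^n(1-\lambda)^{\delta n}=K.
\]

Call an $L$-element subset of $A$ \emph{bad} if it lies in $\Bdel_t(y)$ for some $y\in\bits^{n+t}$, and let $N$ be the number of bad sets. By Lemma~\ref{lem:key} and $t\le\delta n$, the sum of $p(x)$ over any such ball is at most $2^{-\eps n}$. Hence
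\[
\E N\le\sum_{y\in\bits^{n+t}}\Bigg(\sum_{x\in\Bdel_t(y)}p(x)\Bigg)^{L}\le2^{(1+\delta)n}\cdot2^{-\eps nL}\le1.
\]

So some outcome has $|A|-N\ge K-1$. Removing one element of each bad set leaves at least $K-1$ strings, with at most $L-1$ in any ball. If fewer than $K$ strings remain, add any one new string, which is possible because $K=\E|A|\le2^n$. The resulting code has at least $K$ codewords, and at most $L$ of them lie in any ball.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next two remarks are only for context.

\begin{remark}[Markov codes]\label{rem:markov}
Let $X=X_1\cdots X_n$ be generated from $X_0=0$ by repeating the previous bit with probability $\alpha\in(1/2,1)$. Then $\Pr[X=x]=\alpha^n\lambda^{s(x)}$ with $\lambda=\frac{1-\alpha}{\alpha}$, so Lemma~\ref{lem:key} gives
\[
\Pr[X\preceq y]\le\frac{\alpha^{n+t}}{(2\alpha-1)^t}\qquad\text{for all }y\in\bits^{n+t}.
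\]
By symmetry the same bound holds when $X_0=1$, and hence when $X_0$ is uniform. This recovers~\cite[Lemma 3.2]{CDR26} exactly.
\end{remark}

\begin{remark}[Why the two bounds meet]
In the proof of Lemma~\ref{lem:key}, pad each sequence of tosses so that it has exactly $t$ tails. Together with $y$, it still determines $x$. So at most $\binom{s+t}{t}$ strings in $\Bdel_t(y)$ have $s$ switches. As a fraction of all strings with $s$ switches, this is
\[
\binom{s+t}{t}\Big/\binom{n}{s}=\binom{n+t}{t}\Big/\binom{n+t}{s+t}.
\]
For $t\le n$ and $s=\lfloor(n-t)/2\rfloor$, the last denominator is a central binomial coefficient. Up to a factor $O(\sqrt n)$, the fraction then equals the quantity $\binom{n+t}{t}2^{-(n+t)}$ from the proof of part~(b).
\end{remark}

\section{Capacity over larger alphabets}\label{sec:qary}

It remains to carry the argument over to the alphabet $\{0,\dots,q-1\}$.

\qary*

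\begin{proof}
Define switches as before, and let $t=\lfloor\delta n\rfloor$. Greedy matching now gives $y=u\,x_1v_1\cdots x_nv_n$, where the string $v_i$ avoids the symbol $x_i$.

For (b), take $u$ to avoid $0$. There are $\binom{n+t}{t}(q-1)^t$ choices of $(u,v_1,\dots,v_n)$ of total length $t$, and reading from the right shows that they give distinct supersequences of $x$. By averaging, some deletion ball contains at least
\[
|\cC|\binom{n+t}{t}(q-1)^tq^{-(n+t)}=|\cC|\cdot q^{-(R_q^\star(\delta)+o(1))n}
\]
codewords. At rate at least $R_q^\star(\delta)+\eps$, this exceeds $q^{\eps n/2}\ge2^{\eps n/2}$ for all large $n$.

For (a), Lemma~\ref{lem:key} holds with the same proof, since each symbol of $v_i$ differs from $x_i$ and is discarded by one tail. The right-hand side of~\eqref{eq:binomial} becomes $(1+(q-1)\lambda)^n$. Choose $\lambda=\frac{q-1-\delta}{(q-1)(1+\delta)}\in[0,1]$, so that
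\[
(1+(q-1)\lambda)(1-\lambda)^\delta=\frac{q}{1+\delta}\left(\frac{q\delta}{(q-1)(1+\delta)}\right)^{\delta}=q^{R_q^\star(\delta)}.
\]
With $p(x)=q^{-\eps n}\lambda^{s(x)}(1-\lambda)^{\delta n}$ and $L=\lceil(1+\delta)/\eps\rceil$, we get $\E|A|=q^{(R_q^\star(\delta)-\eps)n}$ and $\E N\le q^{(1+\delta)n-\eps nL}\le1$. The last paragraph of the proof of Theorem~\ref{thm:main}(a) now applies with $K=\E|A|\le q^n$.
\end{proof}

\end{document}
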